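\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Noise, Networks, and the Tyranny of the Least-Informed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agents with strong motives to coordinate act on the limit of their
higher-order average expectations. Golub and Morris showed that, on a
complete network, this consensus is close to the \emph{prior} expectation
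of an agent whose signal is uniformly much noisier than all the others.
We determine exactly when one prior prevails. With conditionally
independent signals, on any strongly connected network, it does so if and
only if, for \emph{every event}, the others' mean squared errors are
negligible relative to those of its holder. Our bound on the distance from
that prior is optimal, up to an absolute constant, for every network. We
also extend the Golub--Morris theorem, with optimal rates, to arbitrarily
correlated signals and to noise without full support. The exponent that
they conjectured must grow with path lengths is always one. Finally, we
describe the consensus under precise signals when no prior prevails.
\end{abstract}

\maketitle

\section{Introduction}

Traders who expect to resell an asset, or colleagues who must fit their
plans together, act on forecasts of one another's forecasts. When the wish
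to conform is strong enough, they settle on one action, a
\emph{convention}, even though each may have accurate private information.
If they began with different priors, whose prior does the convention
reflect?

We study this question in the model of \citet{GM}, henceforth GM. Each
agent sees a signal of an unknown state. The agents agree on how signals are
generated but have their own priors over states. Each wants her action to
be near both a function of the state and the actions of her neighbors in a
network. As the second motive comes to dominate, all actions converge to a
single number, the \emph{consensus expectation}.

GM discovered that this number can be dictated by the prior of the agent
with the worst information, and named the effect the \emph{tyranny of the
least-informed}. Their Proposition 5, the strongest earlier result on the
question that we know of, is a sufficient condition. It assumes a complete
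network and conditionally independent signals. One agent receives each of
her signals with probability at least $\delta$ in every state, while
everyone else's signal identifies the state with probability at least
$1-\varepsilon$. The consensus is then within a constant times
$\varepsilon/\delta$ of the first agent's prior expectation, with a
constant that grows with the numbers of states and signals. We report three
kinds of results that go further.

\subsection*{A Necessary and Sufficient Condition}
For each event, compare the mean squared errors of the agents' posterior
probabilities of it. Let $r$ be the largest ratio, over events and agents,
of another agent's error to agent 1's. With conditionally independent
signals, agent 1's prior prevails, whatever the priors are, if and only if
$r\to0$. The network can be any strongly connected one, and the signals are
otherwise unrestricted. The distance from her prior is at most of order $r$
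(Proposition \ref{prop:upper}), and for \emph{every} signal structure there
are priors making it at least of order $\min\{1,r\}$ (Proposition
\ref{prop:converse}). The upper bound is optimal, up to an absolute
constant, jointly in the network, the number of states, the smallest prior
probability, and $r$.

\subsection*{Correlated Signals and Sparse Noise}
Under GM's own noise assumptions we find the optimal rate, and show that
neither completeness of the network nor conditional independence is needed
(Proposition \ref{prop:correlated}). The numbers of states and signals
disappear from the bound. GM also ask what happens if $\delta$ bounds only
the \emph{nonzero} signal probabilities. They conjecture a rate
$\varepsilon/\delta^{\kappa}$, with $\kappa$ necessarily increasing in the
length of paths between types. We prove that $\kappa=1$ always suffices.
Path length enters only as a linear factor.

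\subsection*{Conventions without a Tyrant}
When signals are precise and conditionally independent, we approximate the
consensus uniformly over all relative noise levels (Proposition
\ref{prop:average}). With two states, an agent's influence is proportional
to her centrality times the share of variance that her signal leaves
unexplained. With three, the convention can lie outside the range of all the
prior expectations.

\subsection*{The State Process}
GM represent higher-order expectations by a Markov chain on signals, and
apply a general perturbation bound to it. We follow instead the
\emph{states} that successive agents imagine. Each agent moves the imagined
state by a matrix that is reversible with respect to her own prior, so she
can be viewed as an electrical network. The conductance of a cut in that
network is her mean squared error about the corresponding event. This is why
errors must be compared event by event. It is also why $\kappa=1$:
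resistances along a path add, rather than multiply.

\medskip

Section \ref{sec:model} sets out the model and Section \ref{sec:process}
the state process. Sections \ref{sec:tyranny}--\ref{sec:average} present
the three kinds of results in turn, and Section \ref{sec:conclusion}
concludes. The longer proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection{The Information Structure}
The set $\Theta$ of states has $m\ge2$ elements, and $N$ is a finite set of
at least two agents. Agent $i$ has a finite set $T^i$ of signals. These
sets are disjoint, and $S$ is their union. In state $\theta$, the signal
profile $t=(t^i)_{i\in N}$ has a commonly known distribution
$\eta(\cdot\mid\theta)$, with marginals $\eta^i(\cdot\mid\theta)$. Every
signal has positive probability in some state. Signals are
\emph{conditionally independent} if $\eta(\cdot\mid\theta)$ is the product
of its marginals for each $\theta$. We assume this only where we say so.

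Agent $i$ has a full-support prior $\rho^i$ on $\Theta$, and
$\rmin=\min_{i,\theta}\rho^i(\theta)$. Her ex ante belief is
$\mathbf P^i(\theta,t)=\rho^i(\theta)\eta(t\mid\theta)$. We write $\mu^i$
for its marginal on $T^i$, $\pi^i(\cdot\mid t^i)$ for her posterior, and
$E^i$ for her conditional expectation. Distributions are row vectors and
functions are column vectors. An \emph{event} is a subset of $\Theta$.

\subsection{The Network}
The network $\Gamma=(\gamma^{ij})$ is an irreducible stochastic matrix on
$N$ with $\gamma^{ii}=0$, as in GM's coordination game. The
\emph{centralities} $e=(e^i)$ form its stationary distribution.

Consider a walk $(I_n)$ on $N$ with transition matrix $\Gamma$. Let
$\sigma$ be its first return time to agent 1 when it starts there, and let
$\tau\ge0$ be the time it takes to reach agent 1 when $I_0$ is drawn from
$e$. By stationarity,
\begin{equation}\label{eq:tau}
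\mathbb P(\tau=n)=e^1\,\mathbb P(\sigma>n),\qquad \mathbb E\sigma=1/e^1 .
\end{equation}
Since $\sigma\ge2$, we have $e^1\le1/2$. Our main bounds depend on the
network only through $e^1$ and the function
\[
\Phi(x)=\mathbb E\min\{1,x\tau\}\le x\,\mathbb E\tau .
\]
If $\gamma_{\min}=\min_{i\ne j}\gamma^{ij}$ is positive, the network is
\emph{complete}. In that case $\mathbb E\tau\le1/\gamma_{\min}$ and
$1/e^1\le2/\gamma_{\min}$.

\subsection{The Consensus}
For $y:\Theta\to\mathbb R$, let $x^i(1)=E^iy$ and
$x^i(n+1)=\sum_j\gamma^{ij}E^ix^j(n)$. In the game with best responses
$a^i=(1-\beta)E^iy+\beta\sum_j\gamma^{ij}E^ia^j$, equilibrium actions are
$(1-\beta)\sum_{n\ge1}\beta^{n-1}x^i(n)$.

GM's \emph{interaction structure} is the stochastic matrix on $S$ with
entries $B(t^i,t^j)=\gamma^{ij}\pi^i(t^j\mid t^i)$. We keep their
assumption of \emph{joint connectedness}, that $B$ is irreducible; it does
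not depend on the priors. Let $p$ be the stationary distribution of $B$.
Their Proposition 1 states that, as $\beta\uparrow1$, the action of every
agent after every signal converges to the \emph{consensus expectation}
\[
c(y)=\sum_\theta q(\theta)y(\theta),\qquad\text{where}\quad
q(\theta)=\sum_{t^i\in S}p(t^i)\,\pi^i(\theta\mid t^i).
\]
We call $q$ the \emph{consensus belief}. We measure its distance from agent
1's prior by $\|q-\rho^1\|=\max_A|q(A)-\rho^1(A)|$. With
$\osc y=\max y-\min y$,
\[
|c(y)-\mathbf E^{\rho^1}y|\le\|q-\rho^1\|\cdot\osc y ,
\]
and equality holds for a suitable indicator function $y$.

\section{The State Process}\label{sec:process}

\subsection{Imagined States}
Given an agent $I_n$ and her signal $s_n$, draw $(\theta_n,t_n)$ from her
posterior over states and signal profiles. Independently, draw $I_{n+1}$
from row $I_n$ of $\Gamma$, and put $s_{n+1}=t_n^{I_{n+1}}$. The signals
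$(s_n)$ form a Markov chain with matrix $B$. We take the stationary version
of this process, indexed by all integers, so that $\theta_n$ has law $q$.

Let $\mathbb P_1$ denote probability conditional on $I_0=1$, and let $v$ be
the law of $\theta_0$ under $\mathbb P_1$. The \emph{path}
$(I_n)_{n\ge0}$ is then independent of $(s_0,\theta_0,t_0)$. By the
standard cycle formula for stationary chains, $(s_\sigma,\theta_\sigma)$
has the same law as $(s_0,\theta_0)$, and
\begin{equation}\label{eq:cycle}
q(A)=e^1\,\mathbb E_1\sum_{n=0}^{\sigma-1}\one_A(\theta_n).
\end{equation}

\begin{lem}\label{lem:cycle}
Suppose $a,x\ge0$ and
$\mathbb P_1(\theta_n\ne\theta_0\mid\text{path})\le a+nx$ whenever
$0\le n<\sigma$. Then $\|q-v\|\le a+\Phi(x)$.
\end{lem}

\begin{proof}
Replacing $\theta_n$ by $\theta_0$ in (\ref{eq:cycle}) gives $v(A)$, by
independence and (\ref{eq:tau}). So
$\|q-v\|\le\sum_ne^1\mathbb P(\sigma>n)\min\{1,a+nx\}\le a+\Phi(x)$.
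\end{proof}

\subsection{Confusion Matrices}
Agent $i$'s \emph{confusion matrix} is her average posterior in each
state:\footnote{In statistics this is the data-augmentation kernel. Its
reversibility and positivity are well known; see \citet{LWK}.}
\[
K^i(\theta,\theta')=\sum_{t^i}\eta^i(t^i\mid\theta)\,\pi^i(\theta'\mid t^i).
\]
It is stochastic and has a positive diagonal. The matrix
\[
C^i(\theta,\theta')=\rho^i(\theta)K^i(\theta,\theta')
=\sum_{t^i}\mu^i(t^i)\,\pi^i(\theta\mid t^i)\,\pi^i(\theta'\mid t^i)
\]
is symmetric and positive semidefinite. Hence $\rho^iK^i=\rho^i$, and $K^i$
is self-adjoint on $L^2(\rho^i)$ with eigenvalues in $[0,1]$. Her
\emph{error} about an event $A$ is
\[
V^i(A)=\sum_{\theta\in A,\,\theta'\notin A}C^i(\theta,\theta')
=\sum_{t^i}\mu^i(t^i)\,\pi^i(A\mid t^i)\bigl(1-\pi^i(A\mid t^i)\bigr)\le\tfrac14 .
\]
This is the mean squared error of $\pi^i(A\mid t^i)$ as a forecast of
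$\one_A$.

Now suppose signals are conditionally independent. Since $I_{n+1}\ne I_n$,
given the path and the earlier states, $s_{n+1}$ has law
$\eta^{I_{n+1}}(\cdot\mid\theta_n)$. So $\theta_{n+1}$ has law
$K^{I_{n+1}}(\theta_n,\cdot)$. Let $u^i$ be the law of $\theta_{-1}$ given
$I_0=i$. Then
\begin{equation}\label{eq:balance}
e^ju^j=\sum_ie^i\gamma^{ij}u^iK^i,\qquad
q=\sum_ie^iu^i=\sum_ie^iu^iK^i,\qquad v=u^1K^1 .
\end{equation}
In particular, $(e^iu^i(\theta))$ is stationary for the matrix
$Q((i,\theta),(j,\theta'))=K^i(\theta,\theta')\gamma^{ij}$.

In this case joint connectedness is equivalent to irreducibility of $Q$,
and to the condition that each event $A\ne\varnothing,\Theta$ has
$V^i(A)>0$ for some $i$.\footnote{Because the $K^i$ have positive
diagonals, $Q$ can move between any two agents without changing the state.
So $Q$ is irreducible exactly when the condition on events holds. If that
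condition fails for $A$, the signals possible in $A$ form a proper closed
set for $B$. If $Q$ is irreducible then so is $B$, because each step of $Q$
passes through a signal and each signal is possible in some state.}

\subsection{Two Tools}
The first tool is classical; see \citet{OC}.

\begin{fact}\label{fact:tree}
Suppose two irreducible stochastic matrices agree outside $k$ rows, and
within those rows corresponding entries differ by a factor of at most $L$.
Then their stationary probabilities differ by a factor of at most $L^{2k}$.
\end{fact}

Indeed, by the Markov chain tree theorem \citep[Chapter 6, Lemma 3.1]{FW},
each stationary probability is proportional to a sum of products of
entries, and each product uses at most one entry from each row.

The second tool is a potential. Suppose $K^1$ is irreducible, and fix an
event $F$. There is a function $G$ on $\Theta$ with
\begin{equation}\label{eq:poisson}
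(\Id-K^1)G=\one_F-\rho^1(F).
\end{equation}
Call two states \emph{adjacent} if some signal of agent 1 is possible in
both, and let $\ell\le m-1$ be the diameter of the resulting graph.

\begin{lem}\label{lem:potential}
Order the states by decreasing value of $G$. Let $A_k$ consist of the first
$k$ states, and let $d_k\ge0$ be the drop in $G$ from the $k$th state to
the next.
\begin{enumerate}
\item For each $k<m$, $d_kV^1(A_k)\le1/4$.
\item If every $\eta^1(t^1\mid\theta)$ is at least $\delta$, then
$\osc G\le1/\delta$.
\item If every nonzero $\eta^1(t^1\mid\theta)$ is at least $\delta$, then
$\osc G\le\ell/(2\delta\rmin)$.
\end{enumerate}
\end{lem}

The proof, in Appendix \ref{app:potential}, uses the familiar
correspondence between reversible chains and electrical networks
\citep{DS}.

\section{When One Prior Prevails}\label{sec:tyranny}

Signals are conditionally independent throughout this section. To see what
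condition to expect, take three states and two agents. Agent 1 sometimes
confuses the first two states, but always recognizes the third. Agent 2
confuses the last two, far more rarely. Agent 1 makes many more mistakes.
Yet her prior probability of the third state enters none of her posteriors,
so it cannot determine the consensus. She must be the least informed about
every question that one could ask.

\begin{defn}
The \emph{relative noise} is
\[
r=\max_{j\ne1}\ \max_{A\subseteq\Theta}\ \frac{V^j(A)}{V^1(A)},
\]
where $0/0=0$ and a positive number divided by $0$ is $\infty$. We write
$r^\circ$ for its value when all priors are uniform.
\end{defn}

\subsection{The Characterization}

\begin{prop}\label{prop:upper}
With conditionally independent signals,
\begin{equation}\label{eq:upper}
\|q-\rho^1\|\le\frac{(m-1)\,r}{4e^1\rmin}+\Phi\Bigl(\frac{r}{4\rmin}\Bigr).
\end{equation}
The bound is optimal up to an absolute constant $c_0>0$. For every network,
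every $m\ge2$, every $\rmin\le1/(4m)$ and every $r>0$, there is an
environment with relative noise at most $r$ in which $\|q-\rho^1\|$ is at
least $c_0$ times the smaller of $1$ and the right side of
(\ref{eq:upper}).\footnote{Some restriction on $\rmin$ is unavoidable,
since $\rmin=1/m$ makes all priors equal.}
\end{prop}

The first term measures how far the others pull the state away from
$\rho^1$ at agent 1's own turns. The second measures the drift between her
turns.

Optimality concerns the worst signal structure. The next result shows that
the order $r$ is correct for each signal structure. For a prior $\rho$ and
an event $A$, let $\rho^A$ be the prior proportional to
$\rho(\theta)(m+\one_A(\theta))$, a slight tilt toward $A$.

\begin{prop}\label{prop:converse}
Fix $\Gamma$ and a full-support prior $\rho$. There is $c_1>0$, depending
only on $\Gamma$ and $\rho$, with the following property. Take any
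conditionally independent signals, and let $r$ be their relative noise when
everyone holds $\rho$. Then there are an agent $j\ne1$ and an event $A$
such that, when $j$ holds $\rho^A$ and all the others hold $\rho$,
\[
\|q-\rho\|\ge c_1\min\{1,r\}.
\]
\end{prop}

\begin{cor}\label{cor:iff}
Fix $\Theta$ and $\Gamma$. Along a sequence of conditionally independent
signal structures, $q\to\rho^1$ for every profile of full-support priors if
and only if $r^\circ\to0$. The signal sets may vary along the sequence.
\end{cor}

\begin{proof}
We have
\begin{equation}\label{eq:harmonic}
V^i(A)=\sum_{t^i}
\frac{\mathbf P^i(A,t^i)\,\mathbf P^i(A^c,t^i)}{\mathbf P^i(A,t^i)+\mathbf P^i(A^c,t^i)},
\end{equation}
which is increasing and homogeneous of degree one in the vector $\rho^i$.
Hence $r\le r^\circ/\rmin$, and Proposition \ref{prop:upper} gives
sufficiency. For necessity, apply Proposition \ref{prop:converse} with
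$\rho$ uniform, and note that there are finitely many pairs $(j,A)$.
\end{proof}

\subsection{Key Steps in the Proofs}
The upper bound is short enough to prove here.

\begin{proof}[Proof of (\ref{eq:upper})]
We may assume $r<\infty$. Joint connectedness then gives $V^1(A)>0$ for all
$A\ne\varnothing,\Theta$, so $K^1$ is irreducible. Fix $F$, and take $G$,
$A_k$ and $d_k$ from Lemma \ref{lem:potential}. For any distribution $u$
and any event $A$,
\[
\bigl|u(\Id-K^j)\one_A\bigr|
=\Bigl|\sum_{\theta\in A,\,\theta'\notin A}C^j(\theta,\theta')
\Bigl(\frac{u(\theta)}{\rho^j(\theta)}-\frac{u(\theta')}{\rho^j(\theta')}\Bigr)\Bigr|
\le\frac{V^j(A)}{\rmin}.
\]
Up to a constant, $G=\sum_{k<m}d_k\one_{A_k}$. So, for $j\ne1$,
\[
|u(\Id-K^j)G|\le\frac r{\rmin}\sum_{k<m}d_kV^1(A_k)\le\frac{(m-1)r}{4\rmin}.
\]
By (\ref{eq:balance}), $\sum_ie^iu^i(\Id-K^i)=0$. Applying this to $G$
gives
\[
e^1\bigl|u^1(F)-\rho^1(F)\bigr|
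=\Bigl|\sum_{j\ne1}e^ju^j(\Id-K^j)G\Bigr|\le\frac{(m-1)r}{4\rmin}.
\]
As $F$ is arbitrary and $\|v-\rho^1\|=\|(u^1-\rho^1)K^1\|\le\|u^1-\rho^1\|$,
the first term of (\ref{eq:upper}) bounds $\|v-\rho^1\|$. Finally, an agent
$j\ne1$ changes the state $\theta$ with probability
$V^j(\{\theta\})/\rho^j(\theta)\le r/(4\rmin)$. By Lemma \ref{lem:cycle},
the second term bounds $\|q-v\|$.
\end{proof}

The optimality claim rests on a family of environments in which the
consensus can be computed exactly for every network (Appendix
\ref{app:tight}).

The difficulty in Proposition \ref{prop:converse} is that an agent's many
signals might pull the consensus in offsetting directions. We rule this out
by tilting her prior toward a level set of a suitable potential, so that
all her signals pull the same way. If no such tilt matters much, her
confusion matrix must nearly fix that potential. We then show that every
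function on $\Theta$ arises, up to a constant, as such a potential.
Appendix \ref{app:converse} gives the argument.

\subsection{Discussion}

\subsubsection*{Large Samples}
Suppose each agent observes $k$ independent draws from her own finite
experiment with full support. No single signal is then likely, so GM's
condition does not apply. Let $\mathrm{Ch}^i(A)$ be the smallest Chernoff
information, in $i$'s experiment, between a state in $A$ and a state outside
it. By (\ref{eq:harmonic}), $V^i(A)$ is within constant factors of
$\max_{\theta\in A,\theta'\notin A}\sum_{t^i}
\min\{\eta^i(t^i\mid\theta),\eta^i(t^i\mid\theta')\}$. By the theorem of
\citet{Chernoff}, this is $\exp(-k\,\mathrm{Ch}^i(A)+o(k))$. So agent 1's
prior prevails as $k\to\infty$ if $\mathrm{Ch}^1(A)<\mathrm{Ch}^j(A)$ for
all $j\ne1$ and all $A\ne\varnothing,\Theta$. It fails to prevail, for some
priors, if one of these inequalities is strictly reversed.

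\subsubsection*{Related Results}
\citet{Samet} introduced Markov chains into the study of iterated
expectations, and \citet{GMhoe} develop that approach for heterogeneous
priors. \citet{FII} show that the speed of common learning is governed by
the Chernoff information of the hardest comparison for the slowest learner.
Tyranny depends on all events, and not only the hardest.

Our use of a potential to compare stationary distributions goes back to
\citet{Schweitzer}. GM rely on the bound of \citet{CM}, which compares the
largest perturbation with the longest mean passage time. \citet{SV} permit
large relative changes in transitions that are rare compared with the
narrowest cut of the chain. Proposition \ref{prop:upper} compares the
perturbation across each cut with that same cut. This is what makes a
converse possible.

\section{Correlated Signals and Sparse Noise}\label{sec:correlated}

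We now drop conditional independence and return to GM's measures of noise.
For $\varepsilon<1/2$, agent $j$ is \emph{at most $\varepsilon$-noisy} if
there are distinct signals $t^j_\theta$, one for each state, with
$\eta^j(t^j_\theta\mid\theta)\ge1-\varepsilon$. This restricts only the
marginal distribution of her signal.

\subsection{Optimal Rates}

\begin{prop}\label{prop:correlated}
Let signals be arbitrarily correlated, and let every agent $j\ne1$ be at
most $\varepsilon$-noisy. Suppose that either
\begin{enumerate}
\item[(a)] every $\eta^1(t^1\mid\theta)$ is at least $\delta$, in which
case set $\Lambda=1$; or
\item[(b)] every nonzero $\eta^1(t^1\mid\theta)$ is at least $\delta$ and
agent 1's adjacency graph is connected with diameter $\ell$, in which case
set $\Lambda=\ell/\rmin$.
\end{enumerate}
Then
\begin{equation}\label{eq:correlated}
\|q-\rho^1\|\le\frac{12\Lambda}{e^1\rmin}\cdot\frac\varepsilon\delta
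+4\,\Phi\Bigl(\frac\varepsilon{\rmin}\Bigr).
\end{equation}
For every network, every $\varepsilon\in(0,1/2)$, every
$\delta\in(0,1/3]$ and every $\rmin\le1/(4m)$, the smaller of $1$ and this
bound is attained up to an absolute constant by conditionally independent
signals. In case (a) this holds with $m=2$. In case (b) it holds for each
$\ell\ge2$, with $m=\ell+1$.
\end{prop}

Let $y_{\max}=\max_\theta|y(\theta)|$. For a complete network, case (a),
and conditionally independent signals with full support, GM's Proposition 5
reads
\[
|c(y)-\mathbf E^{\rho^1}y|\le
\frac{4m|S|^2}{(\gamma_{\min}\rmin)^2}\,y_{\max}\,\frac\varepsilon\delta .
\]
On the same networks, and under any correlation, (\ref{eq:correlated})
gives
\[
|c(y)-\mathbf E^{\rho^1}y|\le
\frac{56}{\gamma_{\min}\rmin}\,y_{\max}\,\frac\varepsilon\delta .
\]
This is always smaller, since $m\ge2$, $|S|\ge3$ and $\rmin\le1/2$.

\subsection{Key Steps in the Proof}
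Follow the state process from one turn of agent 1 to her next. If no
informed agent is imagined to err along the way, the state is unchanged,
and her next signal is nearly a fresh draw in that state. The danger is
that her rare signals may be correlated with others' errors, so that errors
reproduce themselves. But each of her signals has prior probability at
least $\delta\rmin$, which limits the rate of reproduction to
$\varepsilon/(\delta\rmin)$. Errors therefore stay rare, and $v$ is nearly
invariant under $K^1$. Lemma \ref{lem:potential} then shows that $v$ is
near $\rho^1$. The details are in Appendix \ref{app:correlated}.

\subsection{Discussion}

\subsubsection*{The Golub--Morris Conjecture}
Section 8.3.1 of GM considers general networks, with $\delta$ the smallest
nonzero value of $\eta^1$. They assume irreducibility of the interaction
structure $\widehat B$ in which all agents but agent 1 know the state. They
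conjecture a bound $C\varepsilon/\delta^\kappa$, with $\kappa$ increasing
in the maximum path length in $\widehat B$, and that no bound can depend on
$\varepsilon$ and $\delta$ only through their ratio.

In $\widehat B$, the state changes only by passing through a signal of
agent 1 that is possible in two states. So their assumption implies that
the adjacency graph is connected, and case (b) applies. It yields
\[
\|q-\rho^1\|\le
\Bigl(\frac{12\,\ell}{e^1\rmin^2}+\frac{4\,\mathbb E\tau}{\rmin}\Bigr)
\frac\varepsilon\delta,\qquad \ell\le m-1 .
\]
A bound of the conjectured form thus holds, but with $\kappa=1$, and the
conjectured need for a larger exponent is false.

\subsubsection*{Can the Characterization Allow Correlation?}
One might hope that Corollary \ref{cor:iff} also survives correlation. It
does not, and neither does any criterion of the same kind.

\begin{example}\label{ex:correlated}
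There are two agents, with $\rho^1\ne\rho^2$, and $\Theta=T^1=\{0,1\}$.
Agent 1's signal $s$ equals the state with probability $3/4$. Agent 2
either sees the pair $(\theta,s)$ or sees a blank, $*$. For
$0<\varepsilon<1/4$, let
\[
\eta(s,*\mid\theta)=\varepsilon\chi(s\mid\theta),\qquad
\eta(s,(\theta,s)\mid\theta)=\eta^1(s\mid\theta)-\varepsilon\chi(s\mid\theta),
\]
where $\chi$ is either uniform or equal to $\eta^1$. In both versions agent
2 learns the state with probability $1-\varepsilon$ and otherwise learns
nothing. So $r^\circ\to0$ as $\varepsilon\to0$.

Put $\chi^i(s)=\sum_\theta\rho^i(\theta)\chi(s\mid\theta)$. Between two
turns of agent 1, her signal $s$ is redrawn from $\chi^2$ with probability
$\varepsilon\chi^1(s)/\mu^1(s)$, and is otherwise unchanged. Its stationary
law is therefore proportional to $\mu^1(s)\chi^2(s)/\chi^1(s)$. Also
$\|q-v\|=O(\varepsilon)$, since agent 2 changes the state only after a
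blank. If $\chi$ is uniform, then $v=\rho^1$ and $q\to\rho^1$. If
$\chi=\eta^1$, then $v=\rho^2K^1$ and $q\to\rho^2K^1$. This differs from
$\rho^1$, because $K^1$ is invertible and fixes $\rho^1$.
\end{example}

In the two versions, each agent has the same distribution of posteriors
about the state, and all the likelihoods $\eta(t\mid\theta)$ agree to within
a factor of two. Under correlation, then, tyranny is determined neither by
how well each agent knows the state nor by the orders of magnitude of the
likelihoods.

\section{Conventions without a Tyrant}\label{sec:average}

What is the convention when several agents have comparable noise? Let
$\xi=\max_{i,\theta}(1-K^i(\theta,\theta))<1$. This is small when all
signals are precise. Let $H$ be the largest mean passage time between two
distinct agents in the reversed network
$\gamma_*^{ji}=e^i\gamma^{ij}/e^j$.

\begin{prop}\label{prop:average}
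Let signals be conditionally independent, and let $\bar q$ be the
stationary distribution of $\bar K=\sum_ie^iK^i$. Then, for every $\theta$,
\[
(1-\xi)^{2mH}\le\frac{q(\theta)}{\bar q(\theta)}\le(1-\xi)^{-2mH}.
\]
\end{prop}

\begin{proof}
Joint connectedness makes $\bar K$ irreducible and every $u^i(\theta)$
positive. By (\ref{eq:balance}),
$u^j(\theta)\ge(1-\xi)\sum_i\gamma_*^{ji}u^i(\theta)$. By concavity,
\[
\log u^j(\theta)\ge\log(1-\xi)+\sum_i\gamma_*^{ji}\log u^i(\theta).
\]
Iterating along the reversed walk until it first reaches agent $k$ gives
$u^j(\theta)\ge(1-\xi)^Hu^k(\theta)$ for all $j$ and $k$. So each ratio
$u^i(\theta)/q(\theta)$ lies between $(1-\xi)^H$ and $(1-\xi)^{-H}$. Again
by (\ref{eq:balance}), $q$ is stationary for the stochastic matrix with
entries $\sum_ie^i\,\frac{u^i(\theta)}{q(\theta)}\,K^i(\theta,\theta')$.
Fact \ref{fact:tree} compares this matrix with $\bar K$ and gives the
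result.
\end{proof}

Averaging over a fast variable, here the identity of the agent, is an old
idea \citep{SA}. What matters for us is that the error does not depend on
how the agents' noise levels compare.

With $\Theta=\{0,1\}$, solving the two-state chain gives
\[
\bar q=\frac{\sum_ie^i\nu^i\rho^i}{\sum_ie^i\nu^i},\qquad
\nu^i=\frac{V^i(\{1\})}{\rho^i(0)\rho^i(1)} .
\]
Here $\nu^i$ is the share of the variance of the state that $i$'s signal
leaves unexplained. With more states, the consensus need not be an average
of priors at all.

\begin{example}
Return to the three-state case that opened Section \ref{sec:tyranny}, with
$\rho^1=(1,2,1)/4$ and $\rho^2=(2,1,2)/5$. The chain $\bar K$ moves along a
line. Detailed balance gives $\bar q(2)/\bar q(1)=\rho^1(2)/\rho^1(1)=2$
and $\bar q(3)/\bar q(2)=\rho^2(3)/\rho^2(2)=2$. As both noise levels
vanish, at any relative speed, $q\to(1,2,4)/7$. The consensus gives the
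third state probability $4/7$, although neither prior gives it more than
$2/5$.
\end{example}

\section{Concluding Discussion}\label{sec:conclusion}

\subsubsection*{The Role of the Network}
Under conditional independence, a fixed network has no bearing on whether
an agent's prior prevails. It determines how large her disadvantage in
information must be. Centrality alone does not settle this: a cluster of
informed agents that the walk enters rarely, and leaves slowly, can sustain
a convention of its own. The function $\Phi$ measures that effect.

\subsubsection*{What Is Not Settled}
We have not optimized the absolute constants in Propositions
\ref{prop:upper} and \ref{prop:correlated}, or the dependence of $c_1$ on
the network and the prior. For correlated signals we give a sufficient
condition with optimal rates, but no necessary and sufficient one. Example
\ref{ex:correlated} shows that such a condition would have to use fine
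details of the joint distribution of signals.

\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:potential}}\label{app:potential}
Let $y=\one_F-\rho^1(F)$. For any event $A$, the sum
$\sum_{\theta\in A}\rho^1(\theta)y(\theta)$ is the covariance of two
indicators, so it is at most $1/4$.

(1) Multiply (\ref{eq:poisson}) by $\rho^1(\theta)$ and sum over $A_k$.
Terms within $A_k$ cancel by the symmetry of $C^1$, leaving
\[
\tfrac14\ge\sum_{\theta\in A_k,\,\theta'\notin A_k}
C^1(\theta,\theta')\bigl(G(\theta)-G(\theta')\bigr)\ge d_kV^1(A_k).
\]

(2) Fix a signal $s\in T^1$. Every row of $K^1$ is at least
$\delta\pi^1(\cdot\mid s)$, so $\osc(K^1G)\le(1-\delta)\osc G$. Since
$G=y+K^1G$ and $\osc y\le1$, the claim follows.

(3) Extend $G$ to $T^1$ by $G(s)=\sum_\theta\pi^1(\theta\mid s)G(\theta)$.
Define a flow from states to signals by
\[
J(\theta,s)=\rho^1(\theta)\eta^1(s\mid\theta)\bigl(G(\theta)-G(s)\bigr).
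\]
The net flow out of a state $\theta$ is $\rho^1(\theta)y(\theta)$, and the
net flow out of a signal is zero. So the net flow out of any upper level
set of $G$ in $\Theta\cup T^1$ is at most $1/4$. Every edge that crosses
the boundary of such a set carries nonnegative outward flow, and every edge
with $J\ne0$ crosses one of these boundaries. Hence
$|J(\theta,s)|\le1/4$. It follows that
$|G(\theta)-G(s)|\le1/(4\delta\rmin)$ whenever $\eta^1(s\mid\theta)>0$.
Thus $G$ differs by at most $1/(2\delta\rmin)$ between adjacent states.
\qed

\subsection{Proof of Proposition \ref{prop:converse}}\label{app:converse}
Let $d$ be the largest value of $\|q-\rho\|$ over the profiles in which one
agent $j\ne1$ holds some $\rho^A$ and the rest hold $\rho$. Tildes mark
objects computed at such a profile, and unmarked objects are computed at
the common prior $\rho$. Let $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ be
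the inner product and norm of $L^2(\rho)$, and let $L_0$ be the subspace of
functions with mean zero. All constants, including those in $O(\cdot)$,
depend only on $\Gamma$ and $\rho$.

\subsubsection*{Step 1: Potentials}
At the common prior, the chain $(I_n,\theta_n)$ has transition
probabilities $\gamma^{ik}K^k(\theta,\theta')$ and stationary distribution
$e^i\rho(\theta)$. It is irreducible for the same reason as $Q$. So, for
$y\in L_0$, the equations
\begin{equation}\label{eq:g}
g_i=y+\sum_k\gamma^{ik}K^kg_k\qquad(i\in N)
\end{equation}
have a unique solution with $\sum_ie^i\rho g_i=0$. The vector
$(\rho g_i)_i$ is fixed by $\Gamma$, hence constant, hence zero. Thus each
map $y\mapsto g_i$ is linear from $L_0$ to itself. Put
$f_i=(\Id-K^i)g_i$.

\subsubsection*{Step 2: The Functions $f_j$ Are Small for $j\ne1$}
Give $j$ the prior $\rho^A$. Multiply (\ref{eq:g}) on the left by
$e^i\tilde u^i\tilde K^i$, sum over $i$, and use (\ref{eq:balance}). Since
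$\tilde K^i=K^i$ for $i\ne j$, we get
$\tilde qy=e^j\tilde u^j(\tilde K^j-K^j)g_j$. By Bayes' rule,
\[
\tilde\pi^j(\theta\mid t^j)=\pi^j(\theta\mid t^j)\,
\frac{m+\one_A(\theta)}{m+\pi^j(A\mid t^j)} .
\]
Therefore, with covariances taken under $\pi^j(\cdot\mid t^j)$,
\begin{equation}\label{eq:tilt}
\tilde qy=e^j\sum_{t^j}\Bigl(\sum_\theta\tilde u^j(\theta)\eta^j(t^j\mid\theta)\Bigr)
\frac{\Cov(\one_A,g_j\mid t^j)}{m+\pi^j(A\mid t^j)} .
\end{equation}
The tilt changes $m$ rows of $Q$, each entry by a factor of at most
$1+1/m$. As $u^j=\rho$, Fact \ref{fact:tree} gives
$\tilde u^j\ge(1+1/m)^{-2m}\rho\ge\rho/8$.

Order the states by decreasing value of $g_j$, and let $A$ be an initial
segment. Every covariance in (\ref{eq:tilt}) is then nonnegative, and
$\sum_{t^j}\mu^j(t^j)\Cov(\one_A,g_j\mid t^j)=\langle\one_A,f_j\rangle$.
Also $\tilde qy=(\tilde q-\rho)y\le d\osc y$. Hence
\[
0\le\langle\one_A,f_j\rangle\le\frac{8(m+1)}{e^j}\,d\osc y .
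\]
Each $\rho(\theta)f_j(\theta)$ is the difference of two such quantities.
So there is a constant $M_1$ with
\begin{equation}\label{eq:fsmall}
|f_j|_2\le M_1d\,|y|_2\qquad\text{for all }j\ne1\text{ and }y\in L_0 .
\end{equation}

\subsubsection*{Step 3: Every Function Is a Potential}
Let $w_i=K^ig_i=g_i-f_i$. Then (\ref{eq:g}) says
\begin{equation}\label{eq:w}
w_i=y-f_i+\sum_k\gamma^{ik}w_k .
\end{equation}
Averaging with weights $e^i$ gives $y=\sum_ie^if_i$. By
(\ref{eq:fsmall}), $f_1=y/e^1+O(d|y|_2)$.

Fix $j\ne1$, and let $h^j\ge1$ be the mean time for the walk to reach agent
1 from $j$. Iterate (\ref{eq:w}) along the walk until that time. Only the
$f_k$ with $k\ne1$ appear, so
\[
g_j=w_j+f_j=w_1+h^jy+O(d|y|_2).
\]
Since $(\Id-K^1)w_1=K^1f_1$,
\[
(\Id-K^1)g_j=\Bigl[\frac1{e^1}K^1+h^j(\Id-K^1)\Bigr]y+O(d|y|_2).
\]
The operator in brackets is self-adjoint. Its eigenvalues are at least $1$,
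because those of $K^1$ lie in $[0,1]$. So there is a constant $d_0>0$ such
that, if $d\le d_0$, then
\begin{equation}\label{eq:inverse}
|(\Id-K^1)g_j|_2\ge\tfrac12|y|_2\qquad\text{for all }j\ne1\text{ and }y\in L_0 .
\end{equation}
In that case the map $y\mapsto g_j$ is injective on $L_0$, and therefore
onto.

\subsubsection*{Step 4: Conclusion}
Suppose $d\le d_0$. Given $j\ne1$ and any event $A$, choose $y$ with
$g_j=\one_A-\rho(A)$. By (\ref{eq:fsmall}) and (\ref{eq:inverse}),
\[
|(\Id-K^j)\one_A|_2\le2M_1d\,|(\Id-K^1)\one_A|_2 .
\]
The $L^1(\rho)$ norm of $(\Id-K^i)\one_A$ is exactly $2V^i(A)$. The
$L^1(\rho)$ and $L^2(\rho)$ norms are equivalent, so
$V^j(A)\le M_2dV^1(A)$ for a constant $M_2$. Thus $r\le M_2d$. In every
case, then, $d\ge\min\{d_0,r/M_2\}$. \qed

\subsection{Proof of the Upper Bound in Proposition \ref{prop:correlated}}
\label{app:correlated}
Put $x=\varepsilon/\rmin$. We may assume $x/\delta\le1/2$, since otherwise
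the right side of (\ref{eq:correlated}) exceeds $1$. In both cases $K^1$ is
irreducible and $\mu^1(s)\ge\delta\rmin$ for every $s\in T^1$.

Work under $\mathbb P_1$, and let $\lambda$ be the common law of $s_0$ and
$s_\sigma$. Call step $n\in\{0,\dots,\sigma-1\}$ \emph{accurate} if
$t_n^k=t^k_{\theta_n}$ for each $k\in\{I_n,I_{n+1}\}\setminus\{1\}$. If
steps $n-1$ and $n$ are both accurate, then
$t^{I_n}_{\theta_{n-1}}=s_n=t^{I_n}_{\theta_n}$, so
$\theta_n=\theta_{n-1}$. Let $b$ be the probability that some step is
inaccurate.

\subsubsection*{Steps after the First}
Let $1\le n<\sigma$. Condition on the path and on a history with
$\theta_0=\theta$ in which all earlier steps are accurate. With $j=I_n$, we
have $s_n=t^j_\theta$ and
$\mu^j(s_n)\ge(1-\varepsilon)\rho^j(\theta)\ge\rmin/2$. Under
$\mathbf P^j$, the unconditional probability that one of two given informed
agents has the wrong signal is at most $2\varepsilon$. So step $n$ is
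inaccurate with conditional probability at most $4x$.

For $n=\sigma-1$, the conditional probability that the step is accurate and
that $s_\sigma=s$ is at most
\[
\frac{\rho^j(\theta)\eta^1(s\mid\theta)}{\mu^j(t^j_\theta)}
\le\frac{\eta^1(s\mid\theta)}{1-\varepsilon}.
\]
Let $\bar\lambda(s)=\sum_\theta v(\theta)\eta^1(s\mid\theta)$, and let
$\lambda'(s)$ be the probability that all steps are accurate and
$s_\sigma=s$. We have shown that $(1-\varepsilon)\lambda'\le\bar\lambda$.
The measure $\lambda-\lambda'$ is nonnegative with mass $b$, and
$\bar\lambda\le\mu^1/\rmin$. Consequently
\begin{equation}\label{eq:lambda}
\|\lambda-\bar\lambda\|=\sum_s(\lambda(s)-\bar\lambda(s))^+\le b+\varepsilon,
\qquad
\frac{\lambda(s)}{\mu^1(s)}\le\frac2{\rmin}+\frac b{\delta\rmin}.
\end{equation}

\subsubsection*{The First Step}
Given a path with $I_1=k$, step $0$ is inaccurate with probability
\[
\sum_s\frac{\lambda(s)}{\mu^1(s)}\,\mathbf P^1(t^1=s,\ t^k\ne t^k_\theta)
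\le2x+\frac{bx}\delta\le2x+\frac b2 .
\]
Summing over the possible first inaccurate steps gives
$b\le2x+b/2+4x(1/e^1-1)$. Hence $b\le8x/e^1-4x$, and step $0$ is inaccurate
with probability at most $4x/e^1$, whatever the path.

\subsubsection*{Conclusion}
Given the path, $\theta_n\ne\theta_0$ has probability at most
$4x/e^1+4xn$ for $n<\sigma$. By Lemma \ref{lem:cycle},
\[
\|q-v\|\le4x/e^1+4\Phi(x).
\]
Averaging the posteriors $\pi^1(\cdot\mid s)$ over $\lambda$ gives $v$, and
averaging them over $\bar\lambda$ gives $vK^1$. By (\ref{eq:lambda}),
$\|v-vK^1\|\le b+\varepsilon\le8x/e^1$. With $G$ as in (\ref{eq:poisson}),
parts (2) and (3) of Lemma \ref{lem:potential} give
\[
|v(F)-\rho^1(F)|=|(v-vK^1)G|\le\frac{8x}{e^1}\osc G
\le\frac{8x\Lambda}{e^1\delta}.
\]
Adding the two bounds and using $\Lambda/\delta\ge1$ proves
(\ref{eq:correlated}). \qed

\subsection{Proofs of the Optimality Claims}\label{app:tight}
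Fix any network, let $\Theta=\{1,\dots,m\}$, and let $\rmin\le1/(4m)$.
Signals are conditionally independent. Agent 1's prior puts $\rmin$ on each
interior state and splits the rest equally between states $1$ and $m$. So
$\rho^1(1)=\rho^1(m)\ge3/8$. Her signal will be symmetric under the
reflection $\theta\mapsto m+1-\theta$, with $K^1$ irreducible. This ensures
joint connectedness.

Every other agent has the prior $\rho'$ that puts $\rmin$ on each state
below $m$, so that $\rho'(m)\ge3/4$. Her signal names the state, except
that in state $m$ it names state $1$ with probability
$\varepsilon\in(0,1]$. (If $\varepsilon=1$, discard the unused signal.) The
only nonzero off-diagonal entries of her confusion matrix $K'$ are
\[
\alpha=K'(1,m)=\frac{\varepsilon\rho'(m)}{\rmin+\varepsilon\rho'(m)},\qquad
\alpha'=K'(m,1)=\frac{\varepsilon\rmin}{\rmin+\varepsilon\rho'(m)} .
\]
Let $\nu=\alpha+\alpha'$. As $\varepsilon$ varies, $\nu$ takes every value
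in $(0,1]$, and
\begin{equation}\label{eq:nu}
\nu\ge\tfrac38\min\{1,\varepsilon/\rmin\},\qquad
\frac{\alpha-\alpha'}\nu\ge\frac57,\qquad
V^j(A)\le\nu\rmin\quad(j\ne1).
\end{equation}
Moreover, $V^j(A)=0$ unless $A$ separates state $1$ from state $m$.

Let $f=\one_{\{m\}}-\one_{\{1\}}$, and let $D$ be the same vector written
as a row. Define
\[
W=\sum_{n\ge0}(K^1)^nf,\qquad R=\tfrac12\bigl(W(m)-W(1)\bigr).
\]
The series converges because $f$ has mean zero and $K^1$ is irreducible and
aperiodic. It satisfies $(\Id-K^1)W=f$.

\begin{lem}\label{lem:lower}
In this environment $R\ge1$ and
\[
\|q-\rho^1\|\ge\tfrac1{384}\min\bigl\{1,\ \Phi(\nu)+\nu R/e^1\bigr\}.
\]
\end{lem}

\begin{proof}
Let $Z=\sum_{n\ge1}D(K^1)^n$. By symmetry $Z(m)=-Z(1)=z$, where $z=R-1$.
Each $D(K^1)^nf$ is a positive multiple of the $L^2(\rho^1)$ inner product
of $f$ with $(K^1)^nf$, so $z\ge0$.

For a row vector $u$, put $X(u)=(\alpha u(1)-\alpha'u(m))/\nu$. Then
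$uK'=u+\nu X(u)D$ and $X(D)=-1$. Therefore
$u(K')^n=u+(1-(1-\nu)^n)X(u)D$. Define
\[
\phi=\mathbb E\bigl[1-(1-\nu)^{\sigma-1}\bigr],\qquad
\psi=\mathbb E\bigl[1-(1-\nu)^\tau\bigr].
\]
Since $\theta_\sigma$ has law $v$, and by (\ref{eq:cycle}),
\[
v=\bigl(v+\phi X(v)D\bigr)K^1,\qquad q=v+\psi X(v)D .
\]
The first equation gives $v=\rho^1+\phi X(v)Z$. Applying $X$ to it yields
$X(v)=X(\rho^1)/(1+\phi z)$. By (\ref{eq:nu}),
$X(\rho^1)\ge\frac38\cdot\frac57>\frac14$. Hence
\begin{equation}\label{eq:exact}
q(m)-\rho^1(m)=X(\rho^1)\,\frac{\psi+\phi z}{1+\phi z}
\ge\frac14\max\Bigl\{\psi,\ \frac{\phi z}{1+\phi z}\Bigr\}.
\end{equation}

If $\psi>1/4$ we are done, so assume $\psi\le1/4$. We make three estimates.
First, $1-(1-\nu)^n\ge\frac12\min\{1,n\nu\}$, so $\psi\ge\Phi(\nu)/2$.
Second, $\mathbb P(\tau=n)\le e^1\le1/2$ for all $n$, so
$\mathbb P(\tau\ge1/(4e^1))\ge1/4$. Thus
$\psi\ge\frac1{32}\min\{1,\nu/e^1\}$. Third, by (\ref{eq:tau}),
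\[
e^1\phi=\nu\sum_{n\ge1}\mathbb P(\tau=n)(1-\nu)^{n-1}
\ge\nu(1-\psi-e^1)\ge\nu/4 ,
\]
so $\phi z/(1+\phi z)\ge\frac18\min\{1,\nu z/e^1\}$. Substituting these in
(\ref{eq:exact}), and using $R=1+z$, proves the lemma.
\end{proof}

We use three signals for agent 1.

\emph{No information.} Here $R=1$, and $V^1(A)\ge\frac38\cdot\frac58>\frac15$
whenever $A$ separates state $1$ from state $m$.

\emph{The binary signal.} Here $m=2$, and the signal is wrong with
probability $\delta$. Then $K^1f=(1-2\delta)^2f$, so $R\ge1/(4\delta)$.

\emph{The path signal.} Let $\delta\le1/3$. For each $k<m$ there is a
signal ``$k$ or $k+1$,'' which has probability $\delta$ in each of those
two states. With the remaining probability the signal names the state.
Every nonzero probability is at least $\delta$, and $\ell=m-1$. Only
neighboring states are confused, with
\[
C_k:=C^1(k,k+1)=\delta\,\frac{\rho^1(k)\rho^1(k+1)}{\rho^1(k)+\rho^1(k+1)} .
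\]
For $m\ge3$, each $C_k$ lies in $[\delta\rmin/2,\delta\rmin]$. So for every
$m$ the $C_k$ are within a factor of two of their minimum $C_*$. Summing
$(\Id-K^1)W=f$ over the states above $k$, with weights $\rho^1$, gives
$C_k(W(k+1)-W(k))=\rho^1(m)$. Hence
\[
R\ge\frac3{16}\sum_{k<m}\frac1{C_k}\ge\frac{3(m-1)}{32\,C_*} .
\]

Below we use that $\Phi(\min\{1,x\})=\Phi(x)$, because $\tau$ is an
integer, and that $\Phi(ax)\ge a\Phi(x)$ for $a\in[0,1]$.

\subsubsection*{Optimality in Proposition \ref{prop:upper}}
Fix $r>0$. First give agent 1 no information and take
$\nu=\min\{1,r/(5\rmin)\}$. By (\ref{eq:nu}) the relative noise is at most
$r$, and
$\Phi(\nu)\ge\frac45\Phi(r/(4\rmin))$.

Next give her the path signal, with $\delta$ small enough that
$\nu=rC_*/\rmin\le1$. Since $V^1(A)\ge C_*$ for all
$A\ne\varnothing,\Theta$, the relative noise is again at most $r$, and
$\nu R\ge3(m-1)r/(32\rmin)$.

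By Lemma \ref{lem:lower}, the first environment attains the second term of
(\ref{eq:upper}) up to an absolute constant. The second environment does
the same for the smaller of $1$ and the first term. The better of the two
proves the claim.

\subsubsection*{Optimality in Proposition \ref{prop:correlated}}
For $\varepsilon<1/2$, the agents $j\ne1$ are at most $\varepsilon$-noisy.
Use the binary signal in case (a), and the path signal with $m=\ell+1\ge3$
in case (b). In both cases $R\ge3\Lambda/(16\delta)$. If
$\varepsilon\le\rmin$, then $\nu\ge3\varepsilon/(8\rmin)$, and Lemma
\ref{lem:lower} gives the claim. If $\varepsilon>\rmin$, then
$\nu R/e^1\ge3/4$, and the lemma bounds $\|q-\rho^1\|$ below by an absolute
constant. \qed

\end{document}
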